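\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Minimal self-joinings of the Dekking--Keane systems]{A short proof of minimal self-joinings for the Dekking--Keane subshifts and their tiling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Son's theorem that the subshifts of the substitutions $\theta: 0 \to 001,\ 1 \to 11001$ and $\eta: 0 \to 001,\ 1 \to 11100$, and their tiling systems with tile lengths of irrational ratio, have minimal self-joinings and are mildly mixing. One argument covers both substitutions, discrete and continuous time, and joinings of every order. It rests on a lemma about counting letters.
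\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is $\Z$ or $\R$, and a {\it system} $\bX=(X,\mu,(T_t)_{t\in G})$ is a measurable, measure preserving action of $G$ on a standard probability space which is not a single atom. The system is
\begin{enumerate}
\item {\it weakly mixing} if every $f\in L^2(\mu)$ satisfying $f\circ T_t=\chi(t)f$ for a character $\chi$ of $G$ and all $t$ is constant;
\item {\it mildly mixing} if every $f\in L^2(\mu)$ satisfying $f\circ T_{t_n}\to f$ in $L^2(\mu)$ for some sequence with $|t_n|\to\infty$ is constant.
\end{enumerate}
A {\it $k$-fold self-joining} is a probability measure on $X^k$ with all marginals $\mu$ that is invariant under the diagonal action, which we also denote by $T_t$. The images of $\mu$ under the maps $x\mapsto(T_{t_1}x,\dots,T_{t_k}x)$ are the {\it off-diagonal} joinings. Following Rudolph \cite{Ru1}, an ergodic system has {\it minimal self-joinings} if, for every $k$, each ergodic $k$-fold self-joining is a product of off-diagonal joinings over some partition of the $k$ coordinates.

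For a primitive substitution $\zeta$, let $X_\zeta$ be the set of two-sided sequences all of whose finite words occur in words $\zeta^n(c)$, with $c$ a letter. Together with the shift $S$, this is the {\it substitution subshift} of $\zeta$. Now assign to each letter $c$ an interval $J_c$. The tilings of $\R$ by translates of these intervals which spell a sequence of $X_\zeta$ form a compact space, in which two tilings are close if they agree on a long interval about the origin after a small translation. With the action $T_tx=x-t$, this is the {\it tiling system} of $\zeta$. The subshift is minimal and uniquely ergodic \cite{Q}, and hence so is the tiling system, which is a special flow over it. We always use the unique invariant probability measure.

The substitutions
$$\theta: 0 \to 001,\ 1 \to 11001 \qquad\text{and}\qquad \eta: 0 \to 001,\ 1 \to 11100$$
were studied by Dekking and Keane \cite{DK}, whose results show that the two subshifts are weakly but not strongly mixing. Weak mixing of the tiling systems goes back to Berend and Radin \cite{BR} and Clark and Sadun \cite{CS}. Son proved the following stronger result, and our purpose is to simplify its proof.

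\begin{Theorem}[\cite{Son}, Theorem 1.1]
\label{main}
Let $\zeta$ be $\theta$ or $\eta$.
\begin{enumerate}[(i)]
\item The substitution subshift of $\zeta$ has minimal self-joinings and is mildly mixing.
\item If $|J_0|/|J_1|$ is irrational, then the tiling system of $\zeta$ with tiles $J_0,J_1$ has minimal self-joinings and is mildly mixing.
\end{enumerate}
\end{Theorem}

The proof in \cite{Son} uses the method of del Junco, Rahe and Swanson \cite{JRS}, which was adapted to flows by del Junco and Park \cite{JP}. If the coordinates of a generic point of a joining repeat long blocks after slightly different delays, then the joining has an extra invariance. The work lies in finding such blocks. In \cite{Son} this takes a unique decomposition lemma and a structure lemma for each substitution, and for $\eta$ an analysis of five ranges of relative position, with subcases. Joinings of order greater than two are then handled by a theorem of Ryzhikov \cite{Ry1} and the absence of strong mixing. The subshift of $\theta$ is also a rank-one construction with bounded parameters. Minimal self-joinings for such constructions, when totally ergodic and non-rigid, are due to Ryzhikov \cite{Ry2}; see also Gao and Hill \cite{GH} and Danilenko \cite{Da}.

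We keep the principle of \cite{JRS}, and the recoding $a=00$, $b=1$ used in \cite{Son}, but we do not look for the blocks. We observe that if there is no extra invariance, then the difference between the numbers of $a$'s in two coordinates is a function of the letters currently being read. The recoded substitutions have a constant column, a coincidence in the sense of Dekking \cite{De}. Because of it, each desubstitution removes one variable from this function, and in the end the two coordinates have to be shifts of each other (Lemma \ref{count}). This is the new step. It does not depend on the relative position of the coordinates, needs no uniqueness of decompositions, and works for any number of coordinates. No result of \cite{Son} or of the rank-one theory is used, nor any theorem passing from order two to higher orders.

In Section 2 we prove three standard facts about averages and joinings.

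In Section 3 we describe the four systems in a common form, recall why they are weakly mixing, and prove the counting lemma and Theorem \ref{main}.

\section{Joinings}

We write $\Av_{t\in I}$ for the average over $I\cap G$, where $I\subset\R$ is an interval. Call a sequence of intervals $(I_n)$ {\it proportionate} if $|I_n|\to\infty$ and $\sup_{t\in I_n}|t|=O(|I_n|)$.

\begin{Lemma}
\label{average}
Let $(Y,\lambda,(T_t))$ be ergodic and $\varphi\in L^1(\lambda)$. Then almost every $y$ has the property that
$$\Av_{t\in I_n}\varphi(T_ty)\to\int\varphi\,d\lambda\qquad\text{for every proportionate sequence } (I_n).$$
\end{Lemma}

\begin{proof}
By the pointwise ergodic theorem, $\int_0^r\varphi(T_ty)\,dt=r\int\varphi\,d\lambda+o(|r|)$ as $r\to\pm\infty$, with sums in place of integrals over $t$ if $G=\Z$. Subtract the values at the two ends of $I_n$.
\end{proof}

For a continuous action on a compact metric space, almost every point therefore has this property for all continuous $\varphi$ at once. Such points will be called {\it generic}.

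For $\bg=(g_1,\dots,g_k)\in G^k$ put $T_\bg=T_{g_1}\times\dots\times T_{g_k}$, and call $\bg$ {\it constant} if $g_1=\dots=g_k$. The next lemma is the disjointness of an identity from an ergodic transformation, used as in \cite{JRS} and \cite[Section 6.5]{Ru2}. Recall that if $\bX$ is weakly mixing, then so is each transformation $T_t$ with $t\ne0$, and any finite product of these transformations is ergodic.

\begin{Lemma}
\label{criterion}
Let $\bX$ be weakly mixing. Suppose that, for every $k\ge2$, each ergodic $k$-fold self-joining either is invariant under $T_\bg$ for some non-constant $\bg\in G^k$, or has an off-diagonal projection to the first two coordinates. Then $\bX$ has minimal self-joinings.
\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $\lambda$ be an ergodic $k$-fold self-joining. If some two coordinates are joined off-diagonally, then one is almost surely a fixed translate of the other, so we may delete it and apply the induction hypothesis.

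Otherwise the induction hypothesis shows that the projection of $\lambda$ to any proper subset of the coordinates is a power of $\mu$, and $\lambda$ is invariant under some $T_\bg$ with $\bg$ non-constant. Composing with the diagonal action, we may assume $g_1=0$. Let $j$ be the number of zero entries of $\bg$, so that $0<j<k$, and list these coordinates first. Then $\lambda$ has marginals $\mu^{j}$ and $\mu^{k-j}$ on $X^j\times X^{k-j}$, and it is invariant under $\mathrm{Id}\times U$, where $U$ is ergodic for $\mu^{k-j}$. For bounded $F$ and $H$ the mean ergodic theorem gives
$$\int F\otimes H\,d\lambda=\int F\otimes\Big(\frac1N\sum_{n=1}^{N}H\circ U^n\Big)d\lambda\ \longrightarrow\ \int F\,d\mu^j\int H\,d\mu^{k-j}.$$
Thus $\lambda=\mu^k$.
\end{proof}

The following implication is well known (compare \cite[Section 2]{Son}).

\begin{Lemma}
\label{mild}
A weakly mixing system with minimal self-joinings is mildly mixing.
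\end{Lemma}

\begin{proof}
Suppose that $\int f\,d\mu=0$, $\|f\|_2=1$, $f\circ T_{t_n}\to f$ and $|t_n|\to\infty$. Let $\Delta_t$ be the image of $\mu$ under $x\mapsto(x,T_tx)$. Along a subsequence, $\Delta_{t_n}$ converges to a self-joining $\lambda$, and $\int \bar f\otimes f\,d\lambda=1$. This integral has modulus at most $1$ for every self-joining, so it equals $1$ for almost every ergodic component of $\lambda$. That excludes $\mu\times\mu$, and by weak mixing it excludes $\Delta_t$ for $t\neq0$. Hence $\lambda=\Delta_0$, which means that $T_{t_n}\to\mathrm{Id}$ in the weak topology.

The automorphisms commuting with the action form a Polish group $C(\bX)$ in this topology. The graph of each of them carries an ergodic self-joining other than $\mu\times\mu$, so each is some $T_t$. Thus $t\mapsto T_t$ is a continuous homomorphism from $G$ onto $C(\bX)$, and it is injective by weak mixing. A continuous bijective homomorphism of Polish groups is a homeomorphism \cite[Section 1.2]{BK}. So $t_n\to0$ along the subsequence, a contradiction.
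\end{proof}

\section{The substitutions $\theta$ and $\eta$}

\subsection{The tiling spaces}\mbox{}

Let $\sigma$ be either of the primitive substitutions
$$a\to abab,\ b\to bbab\qquad\text{and}\qquad a\to abab,\ b\to bbba.$$
Write $|w|_a$ for the number of $a$'s in a word $w$. In both cases, for each letter $c$,
\begin{equation}
\label{facts}
\sigma(c)\ \text{has length $4$ and begins with } cb,\qquad\text{and}\qquad |\sigma(c)|_a=1+|c|_a .
\end{equation}

Fix $G$ and lengths $\alpha,\beta>0$ as follows: either $G=\Z$ and $(\alpha,\beta)=(2,1)$, or $G=\R$ and $\alpha/\beta$ is irrational. Put $\delta=\alpha-\beta\neq0$. Let $\Omega$ be the space of tilings of $\R$, with endpoints in $G$, by tiles $a$ of length $\alpha$ and $b$ of length $\beta$ which spell a sequence of $X_\sigma$. The translation action of $G$ on $\Omega$ has a unique invariant probability measure $\mu$. We will prove the following.

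\begin{Theorem}
\label{omega}
The system $(\Omega,\mu,(T_t)_{t\in G})$ has minimal self-joinings and is mildly mixing.
\end{Theorem}

This contains Theorem \ref{main}. Indeed, the coding $\pi(a)=00$, $\pi(b)=1$ satisfies $\pi\sigma=\zeta\pi$, where $\zeta=\theta$ for the first choice of $\sigma$ and $\zeta=\eta$ for the second. So cutting every tile $a$ in half maps $\Omega$ continuously and equivariantly into $X_\zeta$ when $G=\Z$, and into the tiling space of $\zeta$ when $G=\R$, $\alpha=2|J_0|$ and $\beta=|J_1|$. This map is onto by minimality. It is injective because the runs of $0$'s are finite and can be paired off in only one way. Hence it is a conjugacy, and by unique ergodicity an isomorphism.

Every $u\in X_\sigma$ can be written as
\begin{equation}
\label{desub}
u=S^p\sigma(v),\qquad v\in X_\sigma,\quad 0\le p\le3,
\end{equation}
since the sequences of this form make up a nonempty closed invariant subset of the minimal set $X_\sigma$. Iterating \eqref{desub}, we can group the tiles of any $x\in\Omega$ into {\it $n$-supertiles}, which are patches $\sigma^n(a)$ and $\sigma^n(b)$ labelled $a$ and $b$. Their labels form a sequence of $X_\sigma$, and each $(n+1)$-supertile splits into four $n$-supertiles according to $\sigma$. We fix one such hierarchy for each tiling under consideration. By \eqref{facts} and induction, the $n$-supertiles $b$ and $a$ have lengths
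\begin{equation}
\label{lengths}
\ell_n\quad\text{and}\quad\ell_n+\delta,\qquad\text{where }\ \ell_0=\beta,\quad \ell_{n+1}=4\ell_n+\delta,\quad \ell_n\to\infty .
\end{equation}

We will twice use the following consequence of uniform continuity. If $\varphi$ is continuous on $\Omega^k$, if $z,z_n\in\Omega^k$ agree on $I_n$ in every coordinate, and if $|I_n|\to\infty$, then
\begin{equation}
\label{agree}
\Av_{t\in I_n}|\varphi(T_tz)-\varphi(T_tz_n)|\to0 .
\end{equation}

The next lemma is known \cite{DK,BR,CS}. For completeness we give the usual argument by return words.

\begin{Lemma}
\label{weak}
The system $(\Omega,\mu,(T_t))$ is weakly mixing. In particular, $X_\sigma$ contains no periodic sequence.
\end{Lemma}

\begin{proof}
Let $f\circ T_t=\chi(t)f$ with $f\neq0$. By ergodicity we may assume $|f|=1$, and it is enough to show that $\chi$ is trivial. Choose a continuous $\varphi$ such that $\psi=\varphi\bar f$ has nonzero integral. Choose $x$ which satisfies Lemma \ref{average} for $\psi$ and has $f(T_tx)=\chi(t)f(x)$ for almost all $t$. If $(I_n)$ and $(I_n+t_n)$ are proportionate and $x$ agrees with $T_{t_n}x$ on $I_n$, then \eqref{agree} gives
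$$\Av_{t\in I_n+t_n}\psi(T_tx)=\overline{\chi(t_n)}\,\Av_{t\in I_n}\psi(T_tx)+o(1).$$
Both averages tend to $\int\psi\,d\mu\neq0$, so $\chi(t_n)\to1$.

The words $bb$ and $aba$ occur in $X_\sigma$ with uniformly bounded gaps, so each is spelled by $n$-supertiles of $x$ within $O(\ell_n)$ of the origin. Taking for $I_n$ the first supertile of such an occurrence, we obtain $\chi(\ell_n)\to1$ and $\chi(2\ell_n+\delta)\to1$. Therefore $\chi(\delta)=1$. If $G=\Z$, then $\delta=1$ and we are done. If $G=\R$, then $\chi(\ell_{n+1})=\chi(\ell_n)^4$. The map $w\mapsto w^4$ is expanding near $1$, so $\chi(\ell_n)=1$ for large $n$. Since $\ell_n/\delta$ is irrational, $\chi$ is trivial.

If $X_\sigma$ had a periodic sequence, then by minimality $\Omega$ would be a single periodic orbit with more than one point, and would have a non-constant eigenfunction.
\end{proof}

\subsection{Counting letters}\mbox{}

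For $u\in X_\sigma$ define $N_u:\Z\to\Z$ by $N_u(0)=0$ and $N_u(i+1)-N_u(i)=|u_i|_a$.

\begin{Lemma}
\label{count}
Let $k\ge2$ and $u^1,\dots,u^k\in X_\sigma$. If $N_{u^1}(i)-N_{u^2}(i)$ depends only on the letters $u^1_i,\dots,u^k_i$, then $u^1=S^qu^2$ for some integer $q$ with $|q|<4^k$.
\end{Lemma}

\begin{proof}
We use induction on $k$. Write $u^s=S^{p_s}\sigma(v^s)$ as in \eqref{desub}. Shifting all the $u^s$ together affects neither the hypothesis nor the conclusion, so we may assume $p_k=1$. By \eqref{facts}, the letter $u^s_{4i}$ depends only on $v^s_i$, and
$$N_{u^s}(4i)=i+N_{v^s}(i)+\phi_s(v^s_i),$$
where $\phi_s(c)$ is, up to an additive constant, the number of $a$'s among the first $p_s$ letters of $\sigma(c)$. For $s=k$, since $\sigma(c)$ begins with $cb$, we have
$$u^k_{4i}=b,\qquad N_{u^k}(4i)=i+N_{v^k}(i+1)+\text{const}.$$
Now apply the hypothesis at the positions $4i$, where the last letter is constant.

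If $k\ge3$, we find that $N_{v^1}(i)-N_{v^2}(i)$ depends only on $v^1_i,\dots,v^{k-1}_i$. By induction, $v^1=S^{m}v^2$ with $|m|<4^{k-1}$.

If $k=2$, we find that $N_{v^2}(i+1)-N_{v^1}(i)$ depends only on $v^1_i$, so it equals $\gamma|v^1_i|_a+\gamma'$ for some constants $\gamma,\gamma'$. Taking differences,
$$|v^2_{i+1}|_a=(1-\gamma)\,|v^1_i|_a+\gamma\,|v^1_{i+1}|_a\qquad\text{for all } i .$$
At an occurrence of $ba$ in $v^1$ this shows that $\gamma$ is $0$ or $1$. Hence $v^1=Sv^2$ or $v^1=v^2$, and again $v^1=S^mv^2$ with $|m|<4^{k-1}$.

In either case $u^1=S^qu^2$ with $q=4m+p_1-p_2$, and $|q|\le4(4^{k-1}-1)+3<4^k$.
\end{proof}

\subsection{Self-joinings}\mbox{}

\begin{proof}[Proof of Theorem \ref{omega}]
By Lemmas \ref{weak} and \ref{mild}, it suffices to verify the hypothesis of Lemma \ref{criterion}. Let $k\ge2$, and let $\lambda$ be an ergodic $k$-fold self-joining which is not invariant under $T_\bg$ for any non-constant $\bg$. Fix a generic point $z=(x^1,\dots,x^k)$ for $\lambda$. We will show that $x^2=x^1+r$ for some $r\in G$. This relation defines a closed invariant subset of $\Omega^k$ containing $z$, which therefore has full measure. So the first two coordinates are joined off-diagonally, as required.

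We consider only $n$ so large that $|\delta|\le\ell_n/2$. Then the $n$-supertiles have lengths between $\ell_n/2$ and $2\ell_n$, and $\ell_{n+1}\le5\ell_n$. The open interval $(0,\ell_n/2)$ contains at most one endpoint of an $n$-supertile of each $x^s$. So it has a subinterval $K_n$ of length $\ell_n/(2k+2)$ which lies, for every $s$, within a single $n$-supertile of $x^s$. Number the $n$-supertiles of $x^s$ consecutively, giving this one the index $0$, and let $u^{s,n}\in X_\sigma$ be their sequence of labels. By \eqref{lengths}, the left endpoint of the $i$-th supertile is
\begin{equation}
\label{ends}
e^{s,n}(i)=e^{s,n}(0)+i\ell_n+\delta N_{u^{s,n}}(i).
\end{equation}

\medskip
{\it Step 1. Every limit point $(u^1,\dots,u^k)$ of the sequence $(u^{1,n},\dots,u^{k,n})$ satisfies the hypothesis of Lemma \ref{count}.}

Let $n$ run through a subsequence along which the convergence holds. Suppose that $u^s_i=u^s_j$ for all $s$, and put
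$$t_n=(j-i)\ell_n,\qquad g_s=\delta\,\big(N_{u^s}(j)-N_{u^s}(i)\big).$$
For large $n$, the $j$-th $n$-supertile of $x^s$ has the same label as the $i$-th, and by \eqref{ends} it is its translate by $t_n+g_s$. So $z$ and $T_\bg T_{t_n}z$ agree on the intersection $I_n$ of the $i$-th $n$-supertiles of $x^1,\dots,x^k$. By \eqref{ends} again, $I_n$ contains all of $K_n+i\ell_n$ except for a piece of length at most $|i\delta|$ at each end. Thus $(I_n)$ and $(I_n+t_n)$ are proportionate. For continuous $\varphi$, genericity and \eqref{agree} give
$$\int\varphi\,d\lambda=\lim_n\Av_{t\in I_n}\varphi(T_tz)=\lim_n\Av_{t\in I_n+t_n}\varphi(T_\bg T_tz)=\int\varphi\circ T_\bg\,d\lambda .$$
So $\lambda$ is invariant under $T_\bg$, and $\bg$ must be constant. As $\delta\ne0$, the equality $g_1=g_2$ says that $N_{u^1}-N_{u^2}$ takes the same value at $i$ and at $j$.

\medskip
{\it Step 2. The tilings $x^1$ and $x^2$ are translates of each other.}

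Since $X_\sigma$ is compact and has no periodic sequence, there is an $L$ with the following property: if $u\in X_\sigma$ and $0<|p|\le4^{k+3}$, then $u_i=u_{i+p}$ cannot hold for $L$ consecutive values of $i$. Call $r\in G$ an {\it $n$-match} if translation by $r$ carries each $n$-supertile of $x^1$ meeting $[-L\ell_n,L\ell_n]$ to an $n$-supertile of $x^2$ with the same label. There are at least $L$ of these supertiles, and their indices satisfy $|i|\le2L+2$.

By Step 1, Lemma \ref{count} and compactness, for every large $n$ there is a $q_n$ with $|q_n|<4^k$ such that $u^{1,n}_i=u^{2,n}_{i+q_n}$ for $|i|\le 2L+2$. Hence
$$r_n=e^{2,n}(q_n)-e^{1,n}(0)$$
is an $n$-match, and $|r_n|\le(2|q_n|+4)\ell_n\le4^{k+1}\ell_n$. Splitting $(n+1)$-supertiles into $n$-supertiles shows that $r_{n+1}$ is an $n$-match as well. These two matches carry the same $L$ consecutive $n$-supertiles of $x^1$ to two runs of $n$-supertiles of $x^2$ with the same labels. The indices of the two runs differ by an integer $p$ with
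$$|p|\le\frac{|r_{n+1}-r_n|}{\ell_n/2}\le 12\cdot4^{k+1}<4^{k+3}.$$
By the choice of $L$ we have $p=0$, that is, $r_{n+1}=r_n$. Thus a single $r$ is an $n$-match for all large $n$, and $x^2=x^1+r$.
\end{proof}

\begin{thebibliography}{JuRaSw}

\bibitem[BeKe]{BK} H. Becker and A. S. Kechris, The descriptive set theory of Polish group actions, London Math. Soc. Lecture Note Series 232, Cambridge University Press, 1996.

\bibitem[BeRa]{BR} D. Berend and C. Radin, {\it Are there chaotic tilings?}, Comm. Math. Phys. 152 (1993), 215--219.

\bibitem[ClSa]{CS} A. Clark and L. Sadun, {\it When size matters: subshifts and their related tiling spaces}, Ergodic Theory Dynam. Systems 23 (2003), 1043--1057.

\bibitem[Da]{Da} A. I. Danilenko, {\it Rank-one actions, their $(C,F)$-models and constructions with bounded parameters}, arXiv:1610.09851.

\bibitem[De]{De} F. M. Dekking, {\it The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete 41 (1978), 221--239.

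\bibitem[DeKe]{DK} F. M. Dekking and M. Keane, {\it Mixing properties of substitutions}, Z. Wahrsch. Verw. Gebiete 42 (1978), 23--33.

\bibitem[GaHi]{GH} S. Gao and A. Hill, {\it Disjointness between bounded rank-one transformations}, arXiv:1601.04119.

\bibitem[JuPa]{JP} A. del Junco and K. Park, {\it An example of a measure-preserving flow with minimal self-joinings}, J. Analyse Math. 42 (1982/83), 199--209.

\bibitem[JuRaSw]{JRS} A. del Junco, M. Rahe and L. Swanson, {\it Chacon's automorphism has minimal self joinings}, J. Analyse Math. 37 (1980), 276--284.

\bibitem[Que]{Q} M. Queff\'elec, Substitution dynamical systems -- spectral analysis, second edition, Lecture Notes in Mathematics 1294, Springer, 2010.

\bibitem[Ru1]{Ru1} D. J. Rudolph, {\it An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. 35 (1979), 97--122.

\bibitem[Ru2]{Ru2} D. J. Rudolph, Fundamentals of measurable dynamics, Oxford University Press, 1990.

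\bibitem[Ry1]{Ry1} V. V. Ryzhikov, {\it Self-joinings of commutative actions with an invariant measure}, Mat. Zametki 83 (2008), 792--795.

\bibitem[Ry2]{Ry2} V. V. Ryzhikov, {\it Minimal self-joinings, bounded constructions, and weak closure of ergodic actions}, arXiv:1212.2602.

\bibitem[Son]{Son} Y. Son, {\it Substitutions, tiling dynamical systems and minimal self-joinings}, arXiv:1402.5672.

\end{thebibliography}
\end{document}
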